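\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SE}{\mathcal{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\vn}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Contraction and scaling for the entropy flow of closed planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of O'Donnell, Wheeler and
Wheeler that the gradient flow for entropy takes rough convex curves to round
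expanding multiply-covered circles. Comparing the flow in $L^2$ with a circle
and with its own dilations yields one scale-invariant estimate. Preservation of
convexity, smoothing, global existence and convergence all follow from it.
\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma:\S^1\to\R^2$ be a closed curve with turning number $\omega$ that is
locally strictly convex, meaning that its curvature $k$ is positive. In terms of
the normal angle $\theta$, its entropy is
\[
  \SE(\gamma)=\int_0^{2\omega\pi}\log k\,d\theta\,.
\]
The \emph{entropy flow} is the gradient flow of $\SE$ in $L^2(d\theta)$. With $N$
the inward unit normal, it prescribes the normal velocity
\begin{equation}
\label{EF}\tag{EF}
  (\partial_t\gamma)^\perp=-(k_{\theta\theta}+k)N\,.
\end{equation}
A circle of radius $R$ evolves through circles of radius $\sqrt{R^2+2t}$.

The equation has order four, so there is no maximum principle to keep $k$
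positive. O'Donnell, Wheeler and Wheeler \cite{OWW} showed that convexity
nevertheless persists, as it does for the affine curve-lengthening flow of
Andrews \cite{A99}, and that every solution becomes round. Our purpose is to give
a simpler proof of their main result \cite[Theorem 1.1]{OWW}. We include in the
statement the uniqueness and the attainment of initial data asserted at the end
of \cite[Section 3]{OWW}.

\begin{thm}
\label{TMmain}
Let $\gamma_0:\S^1\to\R^2$ be a closed curve of length $L_0$ and turning number
$\omega$. Assume one of the following:
\begin{itemize}
\item[(I)] $\gamma_0$ is a locally strictly convex immersion of class $C^2(ds)$;
\item[(E)] $\gamma_0$ is embedded, bounds a strictly convex body, and has
$k\in L^2(ds)$, that is, $\gamma_0\in H^2(ds)$.
\end{itemize}
Then there is an entropy flow $\gamma:\S^1\times(0,\infty)\to\R^2$ of smooth,
immersed, locally strictly convex curves that tends to $\gamma_0$ as
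$t\searrow0$, in $C^2(ds)$ in case {\rm(I)} and in $H^2(ds)$ in case {\rm(E)}.
It is unique up to parametrisation. As $t\to\infty$, the support function of
$\eta=\gamma/\sqrt{L_0^2+8\omega^2\pi^2t}$ converges in $C^\infty(d\theta)$ to
the constant $1/(2\omega\pi)$, so $\eta$ converges to a round $\omega$-circle.
\end{thm}

The only earlier proof we know is that of \cite{OWW}. It starts from a local
theory based on maximal regularity, and estimates in turn the length, the entropy,
the velocity and $\int k^2\,d\theta$. It then shows that
$\int k^{-2}k_\theta^2\,d\theta$ eventually becomes small and stays small.
Higher derivatives are treated order by order, once for the flow and once more
for its rescaling.

We replace these steps by two inequalities for the support function $h$, in the
normalised $L^2(d\theta)$-norm:
\begin{equation}
\label{EQkey}
  \vn{h-\sqrt{2t}}\le\vn{h_0}\,,\qquad
  \vn{h-2t(k_{\theta\theta}+k)}\le\vn{h_0}\,.
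\end{equation}
The first compares the flow with the circle issuing from the origin, and the
second compares it with an infinitesimal dilation of itself. Together they bound
$k$ in $H^2$ in terms of $\vn{h_0}$ and $t$, after which one energy inequality
handles every higher derivative. As only $\vn{h_0}$ enters, the bounds pass to
rough data. As they are scale-invariant, they hold uniformly for the rescaled
flow, and the first inequality identifies its limit. We use no estimate for the
entropy and quote no result from parabolic theory.

Several ingredients are known. The $L^2$-contraction, the dilation invariance and
the monotonicity of $\int k\,d\theta$ appear in \cite{OWW}. So does the deduction
of a lower bound for $k$ from bounds on $k_\theta$ and length. Positivity
arguments of that kind go back to Bernis--Friedman \cite{BF}, and were used by
Gao--Ji--Liu--Witelski \cite{GJLW} for the closely related equation
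$u_t=-u^2(u^3+u)_{xxxx}$. That contraction and homogeneity together bound the
velocity is an idea of B\'enilan and Crandall \cite{BC}; see also \cite{HM}, and
\cite{Brezis} for the analogous smoothing effect of convex gradient flows. The
exponential weights in Section \ref{SCinitial} follow Davies \cite{D}. Our
contribution is to apply the B\'enilan--Crandall idea to \eqref{EF} and to derive
the whole theorem from it. Each of these ingredients is proved below in the form
we need.

\begin{rmk}
The proofs of existence, uniqueness and convergence require only that
$h_0\in L^2$ and that $(h_0)_{\theta\theta}+h_0\ge0$ as a distribution. The flow
can therefore start from any non-empty compact convex set, such as a polygon or
a segment, with the support function attained in $L^2$.
\end{rmk}

Section \ref{SCprelim} fixes notation. In Section \ref{SCfund} we prove
\eqref{EQkey} and construct the global flow, using short-time existence for smooth
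data from Appendix \ref{SClocal}. Section \ref{SCrescaled} gives the convergence.
In Section \ref{SCinitial} we show that the initial curve is attained in the
stated topologies.

\section{Preliminaries}
\label{SCprelim}

Set $\T=\R/2\omega\pi\Z$, $\partial=\partial_\theta$ and $A=\partial^2+1$. We
write $(f,g)$ for the mean of $fg$ over $\T$ and $\vn{f}^2=(f,f)$, so that
$\vn{1}=1$. Sobolev norms are
$\vn{f}_{H^p}^2=\sum_\xi(1+\xi^2)^p|\hat f(\xi)|^2$, where
$\xi\in\omega^{-1}\Z$. Positive constants $c$, $C$ may change from line to line,
and may always depend on $\omega$ and on the orders of differentiation involved.
From Fourier series we have, for $\sigma\in[0,1]$,
\begin{equation}
\label{EQsob}
  \vn{f}_\infty\le C\vn{f}_{H^1}\,,\quad
  \vn{f}_{H^{(1-\sigma)p+\sigma q}}\le\vn{f}_{H^p}^{1-\sigma}\vn{f}_{H^q}^{\sigma}\,,\quad
  \vn{f}_{H^{m+2j}}\le C\big(\vn{\partial^mA^jf}+\vn{f}\big)\,.
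\end{equation}
Although $A$ has a kernel, we also have
\begin{equation}
\label{EQpos}
  \vn{f}_{H^2}\le C\vn{Af}\qquad\text{whenever }f\ge0\,.
\end{equation}
Indeed, $|1-\xi^2|\ge c(1+\xi^2)$ for $\xi\ne\pm1$, while $f\ge0$ gives
$|\hat f(\pm1)|\le(f,1)=(Af,1)\le\vn{Af}$.

Put $N(\theta)=-(\cos\theta,\sin\theta)$ and
$\tau(\theta)=(-\sin\theta,\cos\theta)$. Let $\gamma\in H^2(ds)$ be a closed curve
with turning number $\omega$ and $k\ge0$. After a choice of orientation this
covers both (I) and (E). Then $\gamma_s=\tau(\vartheta(s))$ with $\vartheta_s=k$,
and the \emph{support function} is defined by
\[
  h(\vartheta(s))=-\IP{\gamma(s)}{N(\vartheta(s))}\,.
\]
The right side is constant on any interval where $\vartheta$ is, so $h$ is a
well-defined continuous function on $\T$. For smooth $f$ on $\T$ we have
$(f_\theta N+f\tau)_\theta=(Af)N$. Substituting $\theta=\vartheta(s)$ and
integrating by parts in $s$ gives
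\begin{equation}
\label{EQmeasure}
  \int_\T h\,Af\,d\theta=\int_0^Lf(\vartheta(s))\,ds\,.
\end{equation}
Thus $Ah$ is a non-negative measure, the length is $L=\int h\,d\theta$, and
$Ah=1/k$ if $k$ is continuous and positive. Conversely, a smooth $h$ with $Ah>0$
is the support function of $\gamma=-hN+h_\theta\tau$. This curve is immersed and
locally strictly convex, since $\gamma_\theta=(Ah)\tau$.

For a smooth family of such curves $h_t=-\IP{\partial_t\gamma}{N}$, so \eqref{EF}
is equivalent to
\begin{equation}
\label{EQh}
  h_t=Ak\,,\qquad k=\frac1{Ah}\,.
\end{equation}
A \emph{solution} on a time interval $I$ will mean a smooth function $h$ on
$\T\times I$ with $Ah>0$ that satisfies \eqref{EQh}. If $h$ is a solution, then so
are its dilations $\lambda h(\theta,t/\lambda^2)$ for $\lambda>0$, its shifts in
$\theta$, and $h+a\cos\theta+b\sin\theta$. Along a solution $k_t=-k^2A^2k$, and so
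\begin{equation}
\label{EQevo}
  \frac{d}{dt}\vn{\partial^mAk}^2=-2\big(\partial^mA^2k,\partial^m(k^2A^2k)\big)\,.
\end{equation}

\section{Fundamental estimates and rough data}
\label{SCfund}

We begin with the two comparisons.

\begin{lem}
\label{LMlinear}
Suppose $h$ and $\tilde h$ are solutions on $I$. Then $u=h-\tilde h$ and
$u=h-2th_t$ satisfy
\begin{equation}
\label{EQlinear}
  u_t=-A(aAu)\,,
\end{equation}
with $a=k\tilde k$ and $a=k^2$ respectively. In both cases $\vn{u}$ is
non-increasing.
\end{lem}
\begin{proof}
For the difference, use $k-\tilde k=-k\tilde k\,A(h-\tilde h)$. For $u=h-2th_t$,
note that $A(k^2Ah)=Ak=h_t$ and $A(k^2Ah_t)=-Ak_t=-h_{tt}$. Hence
$-A(k^2Au)=-h_t-2th_{tt}=u_t$. Finally, \eqref{EQlinear} gives
$\frac{d}{dt}\vn{u}^2=-2(aAu,Au)\le0$.
\end{proof}

\begin{cor}
Suppose $h$ is a solution on $[0,T)$ with $h(\cdot,0)=h_0$. Then \eqref{EQkey}
holds on $[0,T)$.
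\end{cor}
\begin{proof}
For the first inequality take $\tilde h=\sqrt{R^2+2t}$ in Lemma \ref{LMlinear} and
let $R\searrow0$. For the second take $u=h-2th_t$, which equals $h_0$ at $t=0$.
\end{proof}

Next we estimate the right side of \eqref{EQevo} for all orders at once.

\begin{lem}
\label{LMhigher}
Suppose $k\in C^\infty(\T)$ satisfies $\vn{k}_{H^2}\le\Lambda$ and
$k\ge\Lambda^{-1}$. For each $m\ge1$,
\[
  -2\big(\partial^mA^2k,\partial^m(k^2A^2k)\big)\le C-c\vn{\partial^mAk}^{2+4/m}\,,
\]
where $c$ and $C$ depend only on $\Lambda$, $m$ and $\omega$.
\end{lem}
\begin{proof}
Put $f=A^2k$ and $X=1+\vn{\partial^mf}$. By \eqref{EQsob} we have
$\vn{k}_{H^{m+4}}\le CX$, and interpolation with $H^2$ gives
\begin{equation}
\label{EQinterp}
  \vn{k}_{H^{p+2}}\le CX^{p/(m+2)}\,,\qquad 0\le p\le m+2\,.
\end{equation}
The difference $\partial^m(k^2f)-k^2\partial^mf$ is a sum of terms
$\partial^ik\,\partial^jk\,\partial^lf$ with $i+j+l=m$ and $i\ge1$. Estimating the
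first two factors in $L^\infty$, we find
\[
  \vn{\partial^ik\,\partial^jk\,\partial^lf}
  \le C\vn{k}_{H^{i+1}}\vn{k}_{H^{j+2}}\vn{k}_{H^{l+4}}
  \le CX^{(m+1)/(m+2)}\,.
\]
By Young's inequality,
\[
  -2\big(\partial^mf,\partial^m(k^2f)\big)
  \le-2\Lambda^{-2}(X-1)^2+CX^{2-1/(m+2)}\le C-\Lambda^{-2}X^2\,.
\]
The case $p=m$ of \eqref{EQinterp} gives $\vn{\partial^mAk}^{2+4/m}\le CX^2$, and
the claim follows.
\end{proof}

The following is the main estimate.

\begin{prop}
\label{PNmain}
Suppose $h$ is a solution on $[0,T)$ with $h(\cdot,0)=h_0$, and let $M>0$. At each
time $t\in(0,T)$ such that $\vn{h_0}\le M\sqrt t$, and for each $m$,
\begin{equation}
\label{EQmain}
  c\le\sqrt t\,k\le C\qquad\text{and}\qquad\vn{h}_{H^m}\le C\sqrt t\,,
\end{equation}
where $c$ and $C$ depend only on $M$, $m$ and $\omega$.
\end{prop}
\begin{proof}
The statement is invariant under dilation, so we may assume that the time in
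question is $1$ and that $\vn{h_0}\le M$. For $t\in[\frac12,1]$, \eqref{EQkey}
gives
\[
  \vn{h}\le M+\sqrt2\qquad\text{and}\qquad\vn{Ak}\le2M+\sqrt2\,.
\]
By \eqref{EQpos}, $\vn{k}_{H^2}\le C$. In particular $k\le C$ and
$|k_\theta|\le\ell$ for some $\ell=\ell(M,\omega)>0$. Integrating from a minimum
point of $k$,
\[
  2\omega\pi\big(M+\sqrt2\big)\ge\int h\,d\theta=\int\frac{d\theta}{k}
  \ge\int_0^1\frac{d\sigma}{\min k+\ell\sigma}
  =\frac1\ell\log\Big(1+\frac{\ell}{\min k}\Big)\,.
\]
Hence $k\ge c$ for $t\in[\frac12,1]$.

Let $m\ge1$. By \eqref{EQevo} and Lemma \ref{LMhigher}, the function
$y=\vn{\partial^mAk}^2$ satisfies $y'\le C-cy^{1+2/m}$ on $[\frac12,1]$. For large
$B=B(M,m,\omega)$, the function $B(t-\frac12)^{-m/2}$ is a strict supersolution on
$(\frac12,1]$ that tends to infinity as $t\searrow\frac12$. Therefore
$y(1)\le2^{m/2}B$. This bounds every derivative of $k$ at time $1$, and hence every
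derivative of $Ah=1/k$. The last inequality in \eqref{EQsob} then bounds
$\vn{h}_{H^m}$.
\end{proof}

We can now construct the flow. By \eqref{EQmeasure}, the next theorem applies in
both cases (I) and (E).

\begin{thm}
\label{TMexist}
Suppose $h_0\in L^2(\T)$ and $Ah_0\ge0$ as a distribution. There is a solution $h$
on $(0,\infty)$ with $h(\cdot,t)\to h_0$ in $L^2$ as $t\searrow0$. It satisfies
\eqref{EQkey} and the conclusion of Proposition \ref{PNmain}. Any solution on an
interval $(0,T)$ with the same initial limit in $L^2$ coincides with $h$ there.
\end{thm}
\begin{proof}
Uniqueness follows from Lemma \ref{LMlinear}.

Suppose first that $h_0$ is smooth and $Ah_0>0$. Lemma \ref{LMlocal} and uniqueness
give a solution on a maximal interval $[0,T)$. If $T<\infty$, then by
\eqref{EQmain} and \eqref{EQh} all derivatives of $h$ are bounded on $[T/2,T)$, and
$Ah\ge c$ there. So $h$ extends to a solution on $[0,T]$, and Lemma \ref{LMlocal}
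continues it further. Thus $T=\infty$.

In general, let $\zeta_n\ge0$ be standard mollifiers on $\T$ with
$\int\zeta_n\,d\theta=1$, and let $h^n$ be the solution on $[0,\infty)$ starting
from
\begin{equation}
\label{EQapprox}
  h^n_0=\zeta_n*h_0+\tfrac1n\,.
\end{equation}
Here $Ah^n_0\ge\frac1n$ and $h^n_0\to h_0$ in $L^2$. By Lemma \ref{LMlinear}, $h^n$
converges in $L^2$, uniformly in $t\ge0$, to some $h\in C([0,\infty);L^2)$ with
$h(\cdot,0)=h_0$. By \eqref{EQmain} and \eqref{EQh}, the convergence is smooth on
compact subsets of $\T\times(0,\infty)$ and $h$ is a solution there. The estimates
pass to the limit, where for \eqref{EQmain} we apply Proposition \ref{PNmain} to
$h^n$ with $M+1$ in place of $M$.
\end{proof}

\section{The rescaled flow}
\label{SCrescaled}

Convergence now follows by interpolation.

\begin{prop}
\label{PNconv}
Let $h$ be the solution of Theorem \ref{TMexist}. For every $m$, every
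$\alpha\in(0,1)$ and all $t>\vn{h_0}^2$,
\[
  \bigg\|\frac{h}{\sqrt{2t}}-1\bigg\|_{H^m}
  \le C(m,\alpha,\omega)\bigg(\frac{\vn{h_0}}{\sqrt t}\bigg)^{\alpha}\,.
\]
\end{prop}
\begin{proof}
Put $v=h/\sqrt{2t}-1$. By \eqref{EQkey}, $\vn{v}\le\vn{h_0}/\sqrt{2t}$. By
\eqref{EQmain} with $M=1$, $\vn{v}_{H^q}\le C(q,\omega)$ for every $q$. Now use
$\vn{v}_{H^m}\le\vn{v}^\alpha\vn{v}_{H^q}^{1-\alpha}$ with $q\ge m/(1-\alpha)$.
\end{proof}

Consequently the support function of $\eta$ satisfies
\begin{equation}
\label{EQlimit}
  h^\eta=\sqrt{\frac{2t}{L_0^2+8\omega^2\pi^2t}}\;\frac{h}{\sqrt{2t}}
  \longrightarrow\frac1{2\omega\pi}\qquad\text{in }C^\infty(d\theta)\,.
\end{equation}
The error in each $C^m$-norm is $O(t^{-\alpha/2})$, so the convergence is
exponential in the logarithmic time variable used in \cite{OWW}.

\section{The initial curve}
\label{SCinitial}

It remains to improve the sense in which $\gamma_0$ is attained. Let $h_0$ and
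$k_0$ be its support function and curvature. Let $h$ and $h^n$ be as in the proof
of Theorem \ref{TMexist}, and let $\gamma(\cdot,t)$ be the curve with support
function $h(\cdot,t)$. Fix an angle $\theta_*$ that is not an atom of the measure
$Ah_0$. To compare curves of different lengths, we parametrise each one
proportionally to arc-length by $x\in[0,1]$, starting from the point with normal
angle $\theta_*$. Convergence in $H^2(ds)$ and $C^2(ds)$ refers to these
parametrisations. For $t\ge0$ let
$\Theta_t:[0,1]\to[\theta_*,\theta_*+2\omega\pi]$ be the normal angle at time $t$,
so that
\begin{equation}
\label{EQparam}
  \gamma_x=L\,\tau(\Theta_t)\,,\qquad
  \gamma_{xx}=L\,\Theta_t'\,N(\Theta_t)\,,\qquad \Theta_t'=Lk\,.
\end{equation}

\begin{prop}
\label{PNH2}
Suppose $\gamma_0\in H^2(ds)$ and $k_0\ge0$. As $t\searrow0$, we have
$\Theta_t\to\Theta_0$ in $H^1(0,1)$ and $\gamma(\cdot,t)\to\gamma_0$ in $H^2(ds)$.
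\end{prop}
\begin{proof}
Along any solution, the identities $\int k_\theta^2k_{\theta\theta}\,d\theta=0$ and
$2\int kk_\theta^2\,d\theta=-\int k^2k_{\theta\theta}\,d\theta$ give
\[
  \frac{d}{dt}\int k\,d\theta=-\int A(k^2)\,Ak\,d\theta
  =-\int k\big(k_{\theta\theta}^2+(Ak)^2\big)\,d\theta\le0\,.
\]
Let $\vartheta(s)$ be the normal angle of $\gamma_0$. By the Cauchy--Schwarz
inequality, \eqref{EQmeasure} and \eqref{EQapprox},
\[
  1=\bigg(\int\zeta_n(\theta-\vartheta)\,k_0\,ds\bigg)^2
  \le Ah^n_0(\theta)\int\zeta_n(\theta-\vartheta)\,k_0^2\,ds\,.
\]
Divide by $Ah^n_0$ and integrate in $\theta$. This gives
$\int k^n\,d\theta\le\int k_0^2\,ds$ at $t=0$, and hence at all times. Letting
$n\to\infty$, we get $\int k^2\,ds=\int k\,d\theta\le\int k_0^2\,ds$ for $t>0$.
Since $L=\int h\,d\theta\to L_0$, it follows that
\begin{equation}
\label{EQlimsup}
  \limsup_{t\searrow0}\int_0^1(\Theta_t')^2\,dx\le\int_0^1(\Theta_0')^2\,dx\,.
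\end{equation}

So every sequence of times tending to zero has a subsequence along which
$\Theta_t$ converges, weakly in $H^1$ and uniformly, to some $\Theta$. By
\eqref{EQmeasure}, for smooth $f$ on $\T$,
\[
  \int_0^1f(\Theta)\,dx=\frac1{L_0}\int h_0\,Af\,d\theta=\int_0^1f(\Theta_0)\,dx\,.
\]
As $\theta_*$ is not an atom, $\Theta$ and $\Theta_0$ have the same distribution on
$[\theta_*,\theta_*+2\omega\pi]$. Both are continuous and non-decreasing, so they
are equal. Thus $\Theta_t\to\Theta_0$ weakly in $H^1$, and strongly by
\eqref{EQlimsup}.

By \eqref{EQparam}, $\gamma(\cdot,t)-p(t)\to\gamma_0$ in $H^2$, where
$p(t)=\gamma(0,t)-\gamma_0(0)$. The support functions $h+\IP{p}{N}$ of these
translated curves therefore tend uniformly to $h_0$. Since $h\to h_0$ in $L^2$, we
conclude that $p(t)\to0$.
\end{proof}

For case (I) we make the comparisons of Lemma \ref{LMlinear} again, this time near
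a point. We need a local form of the contraction, in which functions on $\T$ are
regarded as periodic functions on $\R$.

\begin{lem}
\label{LMweight}
Suppose $0<r\le1$ and that $u$ and $a$ are smooth and satisfy \eqref{EQlinear} on
$\T\times[0,r^4]$, with $\Lambda^{-1}\le a\le\Lambda$. Then
\[
  \int_\R u(rz,r^4)^2\sech z\,dz\le C(\Lambda)\int_\R u(rz,0)^2\sech z\,dz\,.
\]
\end{lem}
\begin{proof}
The weight $\phi(\theta)=\sech(\theta/r)$ satisfies $|\phi'|\le\phi/r$ and
$|\phi''|\le\phi/r^2$. Define $P,Q\ge0$ by $P^2=\int_\R\phi(Au)^2\,d\theta$ and
$Q^2=r^{-4}\int_\R\phi u^2\,d\theta$. Integration by parts gives
\[
  \int_\R\phi u_\theta^2\,d\theta
  =-\int_\R\phi u\,Au\,d\theta+\int_\R\big(\phi+\tfrac12\phi''\big)u^2\,d\theta
  \le r^2(PQ+2Q^2)\,.
\]
Using this and then Young's inequality,
\begin{align*}
  \frac{r^4}2\frac{d}{dt}Q^2
  &=-\int_\R aAu\,\big(\phi Au+2\phi'u_\theta+\phi''u\big)\,d\theta\\
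  &\le-\Lambda^{-1}P^2+\Lambda P\big(2\sqrt{PQ+2Q^2}+Q\big)\le C(\Lambda)\,Q^2\,.
\end{align*}
Gr\"onwall's inequality on $[0,r^4]$ gives the claim.
\end{proof}

\begin{prop}
\label{PNC2}
In case {\rm(I)}, $\gamma(\cdot,t)\to\gamma_0$ in $C^2(ds)$ as $t\searrow0$.
\end{prop}
\begin{proof}
The function $\rho_0=Ah_0=1/k_0$ is continuous and positive. Let $\mu$ be its
(bounded) modulus of continuity. Write $\rho^n=Ah^n$. The functions
$\rho^n(\cdot,0)$ have modulus of continuity at most $\mu$, are at least
$\min\rho_0$, and converge uniformly to $\rho_0$.

Fix $0<\varepsilon<\frac12\min\rho_0$. Let $t_n\in(0,\infty]$ be the first time at
which $\vn{\rho^n(\cdot,t)-\rho^n(\cdot,0)}_\infty=\varepsilon$. It suffices to show
that $\inf t_n>0$. Indeed, then $\vn{Ah(\cdot,t)-\rho_0}_\infty\le\varepsilon$ for
small $t$. As $\varepsilon$ is arbitrary, $k\to k_0$ uniformly in $\theta$, and the
result follows from \eqref{EQparam} and Proposition \ref{PNH2}.

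Suppose instead that $t_n\to0$ along a subsequence. For the rest of the proof we
write $h$, $k$, $\rho$ for $h^n$, $k^n$, $\rho^n$, and $r^4$ for $t_n$. All bounds
will be independent of $n$. On $[0,r^4]$ the curvature is bounded above and away
from zero. After shifting $\theta$ and adding a combination of $\cos\theta$ and
$\sin\theta$ to $h$, we may assume that
\begin{equation}
\label{EQcontra}
  h(0,0)=h_\theta(0,0)=0\qquad\text{and}\qquad
  |\rho(0,r^4)-R|=\varepsilon\,,\quad\text{where }R=\rho(0,0)\,.
\end{equation}
The osculating circle at $\theta=0$ evolves as the solution
$g=\sqrt{R^2+2t}-R\cos\theta$. From
$h(\theta,0)=\int_0^\theta\sin(\theta-\sigma)\rho(\sigma,0)\,d\sigma$, and the same
formula for $g$ with $R$ in place of $\rho$, we obtain
\[
  |h(\theta,0)|\le C\theta^2\,,\qquad|(h-g)(\theta,0)|\le\mu(|\theta|)\,\theta^2
  \qquad(\theta\in\R)\,.
\]
Set
\[
  V(z)=r^{-2}(h-2th_t)(rz,r^4)\,,\qquad W(z)=r^{-2}(h-g)(rz,r^4)\,,\qquad
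  K(z)=k(rz,r^4)\,.
\]
Lemmas \ref{LMlinear} and \ref{LMweight}, with dominated convergence, give
\[
  \int_{-1}^1V^2\,dz\le C\int_\R z^4\sech z\,dz\,,\qquad
  \int_{-1}^1W^2\,dz\le C\int_\R\mu(r|z|)^2z^4\sech z\,dz\longrightarrow0\,.
\]
In these variables, the equations $h_t=Ak$ and $Ah=1/k$ read
\[
  2(K''+r^2K)=W-V+r^{-2}g(rz,r^4)\,,\qquad
  \frac1K-\sqrt{R^2+2r^4}=W''+r^2W\,.
\]
We have $|g(rz,r^4)|\le Cr^2$ for $|z|\le1$, so the first equation bounds $K''$ in
$L^2(-1,1)$. Since $c\le K\le C$, the functions $1/K-R$ are bounded and
equicontinuous on $[-1,1]$. By the second equation they tend to zero as
distributions, and hence uniformly. At $z=0$ this contradicts \eqref{EQcontra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMmain}]
Theorem \ref{TMexist} gives a smooth, locally strictly convex flow for all $t>0$.
It attains $\gamma_0$ as stated by Propositions \ref{PNH2} and \ref{PNC2}.
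Convergence to $\gamma_0$ in either topology implies convergence of the support
functions in $L^2$, so the flow is unique by Theorem \ref{TMexist}. The
convergence of $\eta$ is \eqref{EQlimit}.
\end{proof}

\appendix

\section{Local existence}
\label{SClocal}

Only smooth data are needed here, and for these Lemma \ref{LMhigher} allows us to
use the classical Galerkin method.

\begin{lem}
\label{LMlocal}
Suppose $h_0\in C^\infty(\T)$ and $Ah_0>0$. For some $\delta>0$ there is a solution
on $[0,\delta]$ with $h(\cdot,0)=h_0$.
\end{lem}
\begin{proof}
Put $k_0=1/Ah_0$ and $b=\min k_0$. Let $\Pi_n$ be the orthogonal projection onto the
frequencies $|\xi|\le n$, with $n$ so large that $\Pi_nk_0\ge3b/4$. In the range of
$\Pi_n$, solve the ordinary differential equation
\[
  \kappa_t=-\Pi_n(\kappa^2A^2\kappa)\,,\qquad\kappa(\cdot,0)=\Pi_nk_0\,.
\]
Since $\Pi_n$ is self-adjoint and commutes with $\partial$, the identity
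\eqref{EQevo} holds for $\kappa$. Consider the solution for as long as $t\le1$ and
$\kappa\ge b/2$. The case $m=0$ of \eqref{EQevo} gives $\vn{A\kappa}\le\vn{Ak_0}$,
so \eqref{EQpos} bounds $\vn{\kappa}_{H^2}$. Lemma \ref{LMhigher} then gives
$\frac{d}{dt}\vn{\partial^mA\kappa}^2\le C$ for each $m\ge1$. Hence all Sobolev
norms of $\kappa$ and $\kappa_t$ are bounded independently of $n$. In particular
$|\kappa_t|\le C$, so $\kappa$ exists and satisfies $\kappa\ge b/2$ on an interval
$[0,\delta]$ independent of $n$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,\delta];H^m)$ for
every $m$. The limit is a smooth positive function $k$ with $k_t=-k^2A^2k$ and
$k(\cdot,0)=k_0$. Set $h=h_0+\int_0^tAk\,dt'$. Then $(Ah)_t=A^2k=(1/k)_t$, so
$Ah=1/k$ and $h$ is a solution.
\end{proof}

\end{document}
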